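\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the sharp discrete Hardy constants\\
in dimensions three and four\\
and of the strict bounds from dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(N)$ be the best constant in the Hardy inequality on $\Z^N$ with
weight $|n|^{-2}$, for functions vanishing at the origin. Lizama proved
that $C(N)\le(N-2)^2/4$, with equality for $N=3,4$ and strict inequality
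for $N\ge9$, and gave an explicit linear bound for $N\ge11$. We give a
short self-contained proof of all these statements. It rests on the fact
that the increments of $|n|^2$ along the edges at $n$ have sum $2N$ and
sum of squares $8|n|^2+2N$. A quadratic two-point inequality then reduces
the lower bounds to the signs of two linear polynomials, with no angular
estimate. In dimension nine, the Cauchy--Schwarz inequality controls the
whole tail of a radial power and leaves a computation on three shells.
No theta functions or Taylor expansions are needed.
\end{abstract}

\section{Introduction}

For $N\ge3$, the best constant in the Euclidean Hardy inequality
\[
 \int_{\R^N}|\nabla u|^2\,\dd x\ge A_N\int_{\R^N}\frac{|u|^2}{|x|^2}\,\dd x,
 \qquad u\in C_c^\infty(\R^N),
\]
is $A_N:=(N-2)^2/4$. The lattice versions of the two integrals are
\[
 \cE_N[u]:=\sum_{j=1}^N\sum_{n\in\Z^N}|u(n+e_j)-u(n)|^2,
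 \qquad
 \cD_N[u]:=\sum_{n\in\Z^N\setminus\{0\}}\frac{|u(n)|^2}{|n|^2}.
\]
We denote by $C(N)$ the infimum of $\cE_N[u]/\cD_N[u]$ over all nonzero,
finitely supported $u:\Z^N\to\mathbb C$ with $u(0)=0$.

Lattice Hardy inequalities with explicit constants appear in
Kapitanski--Laptev \cite{KL}. Keller--Pinchover--Pogorzelski \cite{KPP}
and Keller--Lemm \cite{KellerLemm} studied optimal Hardy weights, which
behave like $A_N|n|^{-2}$ at infinity. The constant $C(N)$ also depends on
the lattice near the origin, and Gupta \cite{Gupta} and Huang--Ye
\cite{HuangYe} showed that $C(N)\sim2N$ as $N\to\infty$. In fixed
dimension, Lizama \cite[Theorem~1.1]{Lizama} obtained the following result.

\begin{theorem}\label{thm:main}
Let $\Lambda_2(N):=3N-\sqrt{N^2+8N-8}$. Then
\begin{align}
 &C(N)\le A_N &&(N\ge3),\label{eq:main1}\\
 &C(3)=A_3=\tfrac14,\qquad C(4)=A_4=1,\label{eq:main2}\\
 &C(N)<A_N &&(N=9,10),\label{eq:main3}\\
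 &C(N)\le\Lambda_2(N)<\min\{A_N,2N\} &&(N\ge11).\label{eq:main4}
\end{align}
\end{theorem}

Our purpose is to simplify its proof. The difficult assertions are the
lower bounds in \eqref{eq:main2} and the case $N=9$ of \eqref{eq:main3}.

In \cite{Lizama} the lower bounds come from supersolutions
$(|n|^2+\beta)^{-(N-2)/4}$. A convexity lemma removes the dependence on
the direction of $n$, and series estimates lead to a polynomial
certificate in each dimension. Alpay \cite{Alpay3} found $C(3)=1/4$
independently, by completing a square on each edge and using concavity.
He later proved $C(N)=A_N$ for $5\le N\le8$ by a refinement that also
covers $N=4$ \cite{AlpayLow}. The vertex weights in these arguments depend
on the direction of $n$ and have to be estimated. We keep Lizama's shift,
and we follow Alpay in working edge by edge and in modifying the edges
near the origin. What is new is an edge inequality whose coefficients are
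\emph{quadratic polynomials} in the increment of $|n|^2$. The vertex weight
is then radial and can be computed exactly. For $N=4$ it equals
$(|n|^2+9)/(|n|^2+3)^2$.

For $N=9$, the proof in \cite{Lizama} combines three Gaussians and
certifies their Rayleigh quotient through theta-function estimates. A
second proof by Lizama \cite{LizamaDefect}, valid for all $N\ge9$, uses
logarithmic cutoffs of the critical power $|n|^{-(N-2)/2}$ and a
theta-function representation of its energy defect. Ji--Sheng
\cite[Proposition~A.1]{JiSheng} give the finer bounds
$297/25\le C(9)<1440/121$. Like \cite{LizamaDefect}, we start from the
critical power, but we never evaluate its energy. The Cauchy--Schwarz
inequality bounds the energy of a power tail by a multiple of its Hardy
mass plus a boundary term, and at the critical exponent the multiple is
exactly $A_N$. This gives \eqref{eq:main1} at once. It also gives
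$C(9)<A_9$ once three values near the origin are chosen suitably.

Section~2 contains the tail estimate and the proof of \eqref{eq:main1}.
Section~3 treats dimensions three and four, and Section~4 dimension nine.
Section~5 covers $N\ge10$ and completes the proof. There we only write
down explicit vectors in the trial spaces of \cite[Section~5]{Lizama}.
Section~6 records a by-product. None of the cited results is used in the
proofs.

\section{Preliminaries}

Throughout, $N\ge3$. We write $m\sim n$ for nearest neighbours, so that
$\cE_N[u]$ is the sum of $|u(n)-u(m)|^2$ over the unordered edges
$\{n,m\}$. The $k$-th shell is $S_k:=\{n\in\Z^N:|n|^2=k\}$. Since
$|n\pm e_j|^2-|n|^2=1\pm2n_j$, every $n\in\Z^N$ satisfies
\begin{equation}\label{eq:moments}
 \sum_{m\sim n}\bigl(|m|^2-|n|^2\bigr)=2N,
 \qquad
 \sum_{m\sim n}\bigl(|m|^2-|n|^2\bigr)^2=8|n|^2+2N.
\end{equation}

We need two standard facts. First, trial functions need not be finitely
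supported:
\begin{equation}\label{eq:admissible}
 C(N)\,\cD_N[u]\le\cE_N[u]
 \quad\text{if $u\ge0$, $u(0)=0$ and $u(n)\to0$ as $|n|\to\infty$.}
\end{equation}
Indeed, $u_\varepsilon:=(u-\varepsilon)_+$ has finite support,
$\cE_N[u_\varepsilon]\le\cE_N[u]$, and
$\cD_N[u_\varepsilon]\uparrow\cD_N[u]$ as $\varepsilon\downarrow0$. Second,
\begin{equation}\label{eq:residue}
 \sum_{n\ne0}|n|^{-N-\delta}
 =\int_{|x|>1}|x|^{-N-\delta}\,\dd x+O(1)
 =\frac{|\mathbb S^{N-1}|}{\delta}+O(1)
 \qquad(0<\delta\le1).
\end{equation}
This holds because, on the unit cube centred at $n\ne0$, the integrand
differs from $|n|^{-N-\delta}$ by $O(|n|^{-N-1})$ uniformly in $\delta$,
and these errors are summable.

\subsection{The energy of a power tail}

The next lemma combines the first identity in \eqref{eq:moments} with the
Cauchy--Schwarz step familiar from the Stroock--Varopoulos inequality; see
\cite{Varopoulos}. For $p>0$ put
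\[
 \kappa_p:=\frac{p^2}{2p+1},
 \qquad\text{so that}\qquad
 2N\kappa_p=A_N\quad\text{when }p=\frac{N-2}{4}.
\]

\begin{lemma}\label{lem:tail}
Let $k\ge1$, $\Omega=\{n\in\Z^N:|n|^2\ge k\}$ and $p>(N-2)/4$. Suppose that
$u(n)=\gamma|n|^{-2p}$ on $\Omega$, with $\gamma>0$. Then
\[
 \sum_{\substack{\{n,m\}\subset\Omega\\ m\sim n}}\bigl(u(n)-u(m)\bigr)^2
 \le\kappa_p\sum_{n\in\Omega}\bigl(2N+b(n)\bigr)\frac{u(n)^2}{|n|^2},
 \qquad
 b(n):=\sum_{\substack{m\sim n\\ m\notin\Omega}}\bigl(|n|^2-|m|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $F(s)=\gamma s^{-p}$ and
$\Phi(s)=\int_s^\infty F'(r)^2\,\dd r=\kappa_pF(s)^2/s$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \bigl(F(s)-F(t)\bigr)^2\le(t-s)\bigl(\Phi(s)-\Phi(t)\bigr)\qquad(s,t>0).
\end{equation}
Put $\Phi_\varepsilon=(\Phi-\varepsilon)_+$, which vanishes for large
arguments. Regrouping a finite sum by vertices and using
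\eqref{eq:moments}, we get
\[
 \sum_{\substack{\{n,m\}\subset\Omega\\ m\sim n}}
 \bigl(|m|^2-|n|^2\bigr)
 \bigl(\Phi_\varepsilon(|n|^2)-\Phi_\varepsilon(|m|^2)\bigr)
 =\sum_{n\in\Omega}\bigl(2N+b(n)\bigr)\Phi_\varepsilon(|n|^2).
\]
The terms on the left are nonnegative because $\Phi_\varepsilon$ is
nonincreasing. On the right, $b\ge0$ and $\Phi_\varepsilon\le\Phi$. Let
$\varepsilon\downarrow0$ and apply Fatou's lemma and \eqref{eq:CS}.
\end{proof}

\subsection{The upper bound in every dimension}

\begin{proposition}\label{prop:upper}
The inequality $C(N)\le A_N$ holds for all $N\ge3$.
\end{proposition}

\begin{proof}
Let $p>(N-2)/4$, $u(0)=0$, and $u(n)=|n|^{-2p}$ for $n\ne0$. Apply
Lemma~\ref{lem:tail} with $k=1$, so that $b$ is the indicator of $S_1$.
The edges at the origin add $2N$ to the energy. Hence, by
\eqref{eq:admissible},
\[
 C(N)\le\frac{\cE_N[u]}{\cD_N[u]}
 \le2N\kappa_p+\frac{2N(1+\kappa_p)}{\cD_N[u]}.
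\]
As $p\downarrow(N-2)/4$, we have $2N\kappa_p\to A_N$, while
$\cD_N[u]\to\infty$ by \eqref{eq:residue}.
\end{proof}

\subsection{The first three shells}

For $0\le k\le3$, the shell $S_k$ consists of the $2^k\binom Nk$ vectors
with $k$ entries $\pm1$ and all other entries zero. Such a vector has
$2(N-k)$ neighbours in $S_{k+1}$, $k$ in $S_{k+3}$, and $k$ in $S_{k-1}$.
Let $u(n)=f_{|n|^2}$ be real and radial, with $f_0=0$. Counting each edge
from its inner endpoint, we see that the edges meeting $\{|n|^2\le3\}$
contribute
\begin{equation}\label{eq:I}
 I:=\sum_{k=0}^3 2^k\binom Nk
 \Bigl[2(N-k)(f_k-f_{k+1})^2+k(f_k-f_{k+3})^2\Bigr]
\end{equation}
to $\cE_N[u]$. The contribution of the same shells to $\cD_N[u]$ is
\begin{equation}\label{eq:M}
 M:=\sum_{k=1}^3 2^k\binom Nk\frac{f_k^2}{k}.
\end{equation}

\section{Dimensions three and four}

\subsection{A quadratic two-point inequality}

For $p>0$ set
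\[
 q(x):=px-cx^2,\qquad c:=\frac{p(p+1)}2.
\]
This polynomial agrees with $1-(1+x)^{-p}$ to second order at zero. With
that function in place of $q$, the next lemma would be the usual edge
inequality of the ground-state method \cite{FS,KPP}. It turns out that
the higher-order terms can be dropped with no error term.

\begin{lemma}\label{lem:two-point}
For $\sigma,\tau>0$ and $z,w\in\mathbb C$,
\[
 |z-w|^2\ge q\Bigl(\frac{\tau-\sigma}{\sigma}\Bigr)|z|^2
           +q\Bigl(\frac{\sigma-\tau}{\tau}\Bigr)|w|^2.
\]
\end{lemma}

\begin{proof}
Call the two arguments $x$ and $y$. Then $(1+x)(1+y)=1$, that is,
$x+y=-xy$. The numbers $P=1-q(x)$ and $Q=1-q(y)$ are positive because
$p^2<4c$. Using $p+p^2=2c$, we find
\begin{align*}
 PQ&=1-p(x+y)+p^2xy+c(x^2+y^2)-pc\,xy(x+y)+c^2x^2y^2\\
   &=1+c(x+y)^2+(pc+c^2)x^2y^2\ge1.
\end{align*}
Thus $P|z|^2+Q|w|^2\ge2|z||w|\ge2\operatorname{Re}(z\overline w)$, which
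is the claim.
\end{proof}

On an edge $\{n,m\}$ we take $\sigma=|n|^2+\beta$ and $\tau=|m|^2+\beta$,
where $\beta>0$, and we fix $p=(N-2)/4$. Write $s=|n|^2$. By
\eqref{eq:moments}, the coefficients of $|u(n)|^2$ from the $2N$ edges at
$n$ add up to
\begin{equation}\label{eq:W}
 W_N(s):=\sum_{m\sim n}q\Bigl(\frac{|m|^2-s}{s+\beta}\Bigr)
 =\frac{2Np}{s+\beta}-\frac{p(p+1)(4s+N)}{(s+\beta)^2}.
\end{equation}

\subsection{The lower bounds}

\begin{proposition}\label{prop:lower}
For $N=3,4$ we have $C(N)\ge A_N$.
\end{proposition}

\begin{proof}
With $\beta=3$, formula \eqref{eq:W} reads
\begin{align*}
 W_3(s)&=\frac{4s+57}{16(s+3)^2}=\frac1{4s}+\frac{33s-36}{16s(s+3)^2},\\
 W_4(s)&=\frac{s+9}{(s+3)^2}=\frac1s+\frac{3s-9}{s(s+3)^2}.
\end{align*}
So $W_N(s)\ge A_N/s$ for every integer $s\ge2$, except when $N=4$ and
$s=2$.

Let $u$ be finitely supported with $u(0)=0$. The edges at the origin
contribute $\sum_{n\in S_1}|u(n)|^2$ to $\cE_N[u]$. This suffices for the
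first shell, since $A_N\le1$. Discard the other edges that meet $S_1$, and
apply Lemma~\ref{lem:two-point} on every edge inside $\{|n|^2\ge2\}$. If
$s=|n|^2\ge2$ and $n$ has $\ell$ neighbours in $S_1$, the resulting
coefficient of $|u(n)|^2$ is
\[
 W_N(s)-\ell\,q\Bigl(\frac{1-s}{s+3}\Bigr)
 \ge W_N(s)+\ell p\,\frac{s-1}{s+3}\ge W_N(s),
\]
because $q(x)\le px$. In the exceptional case $N=4$, $s=2$, we have
$\ell=2$, and the middle expression is $\frac{11}{25}+\frac15>\frac12$.
Every coefficient is therefore at least $A_N/|n|^2$, and
$\cE_N[u]\ge A_N\cD_N[u]$.
\end{proof}

\section{A three-shell construction in dimension nine}

We attach a nearly critical power tail to three prescribed values. By
Lemma~\ref{lem:tail}, the test reduces to a quadratic polynomial in these
values. The integers below lie near its minimizer.

\begin{proposition}\label{prop:nine}
We have $C(9)<A_9=49/4$.
\end{proposition}

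\begin{proof}
For $p>7/4$ let $u(n)=f_{|n|^2}$, where
\[
 f_0=0,\qquad f_1=40,\qquad f_2=14,\qquad f_3=6,\qquad
 f_s=3\,(4/s)^p\quad(s\ge4).
\]
Take $k=4$ in Lemma~\ref{lem:tail}, and put
\[
 T:=\sum_{|n|^2\ge4}\frac{u(n)^2}{|n|^2},\qquad
 B:=\sum_{|n|^2\ge4}b(n)\frac{u(n)^2}{|n|^2}.
\]
Then $\cD_9[u]=M+T<\infty$ and $\cE_9[u]\le I+\kappa_pB+18\kappa_pT$, so
\begin{equation}\label{eq:nine}
 \cE_9[u]-\tfrac{49}4\cD_9[u]
 \le I-\tfrac{49}4M+\kappa_pB+\bigl(18\kappa_p-\tfrac{49}4\bigr)T.
\end{equation}
We show that the right-hand side has a negative limit as
$p\downarrow7/4$. The first three terms are finite sums, continuous in
$p$, and we evaluate them at $p=7/4$. There $\kappa_p=49/72$, $f_4=3$, and
\[
 2<f_5<2.1,\qquad 1.4<f_6<1.5,
\]
since $(\frac23)^4<(\frac45)^7<(\frac7{10})^4$ and
$(\frac7{15})^4<(\frac23)^7<(\frac12)^4$.

\emph{The inner shells.}
The shells $S_1,S_2,S_3$ have $18$, $144$ and $672$ points. Formulas
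\eqref{eq:I} and \eqref{eq:M} give
\begin{align*}
 \frac I{18}
 &=f_1^2+16(f_1-f_2)^2+(f_1-f_4)^2+112(f_2-f_3)^2\\
 &\qquad+16(f_2-f_5)^2+448(f_3-f_4)^2+112(f_3-f_6)^2\\
 &<1600+10816+1369+7168+2304+4032+2370=29659,\\[1mm]
 \frac{49}4\cdot\frac M{18}
 &=\frac{49}4\Bigl(f_1^2+4f_2^2+\frac{112}9f_3^2\Bigr)
  =\frac{49}4\cdot2832=34692.
\end{align*}

\emph{The boundary term.}
The edges leaving $\{|n|^2\le3\}$ are those counted by the four terms of
$I$ that involve $f_4$, $f_5$ or $f_6$. Weighting each edge by its
increment of $|n|^2$, we obtain
\[
 \frac{\kappa_pB}{18}
 =\frac{49}{72}\Bigl((3+448)\frac{f_4^2}4+3\cdot16\,\frac{f_5^2}5
   +3\cdot112\,\frac{f_6^2}6\Bigr)
 <\frac{49}{72}(1015+48+126)<810.
\]

\emph{The tail.}
With $\delta=4p-7$,
\[
 18\kappa_p-\frac{49}4=\frac{18p+7}{4(2p+1)}\,\delta,
 \qquad
 T=9\cdot16^p\sum_{|n|^2\ge4}|n|^{-9-\delta}.
\]
By \eqref{eq:residue}, and since $|\mathbb S^8|=32\pi^4/105<30$,
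\[
 \lim_{p\downarrow7/4}\frac1{18}\Bigl(18\kappa_p-\frac{49}4\Bigr)T
 =\frac{77}{36}\cdot64\,|\mathbb S^8|<4107.
\]

\emph{Conclusion.}
The limit of the right-hand side of \eqref{eq:nine}, divided by $18$, is
less than
\[
 29659-34692+810+4107=-116.
\]
Hence $\cE_9[u]<\frac{49}4\cD_9[u]$ for some $p>7/4$, and
\eqref{eq:admissible} gives $C(9)<49/4$.
\end{proof}

\section{Finitely supported tests from dimension ten}

For $N\ge10$ no tail is needed. If $f_s=0$ for $s\ge4$, then $\cE_N[u]=I$
and $\cD_N[u]=M$.

\begin{proposition}\label{prop:high}
We have $C(10)<A_{10}=16$, and $C(N)\le\Lambda_2(N)$ for every $N\ge3$.
\end{proposition}

\begin{proof}
For $N=10$ take $(f_1,f_2,f_3)=(22,5,1)$. Then
\begin{align*}
 I/20&=22^2+(18\cdot17^2+22^2)+9\,(16\cdot4^2+2\cdot5^2)+48\,(14+3)=9740,\\
 16M/20&=16\,\bigl(22^2+\tfrac92\cdot5^2+16\bigr)=9800,
\end{align*}
so $I<16M$.

For general $N$ take $f_3=0$ and $\lambda=\Lambda_2(N)$. By \eqref{eq:I}
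and \eqref{eq:M},
\[
 \frac{I-\lambda M}{2N}
 =(2N-\lambda)f_1^2-4(N-1)f_1f_2+\frac{N-1}2(4N-\lambda)f_2^2.
\]
This form has determinant zero, because
$(2N-\lambda)(4N-\lambda)=(3N-\lambda)^2-N^2=8(N-1)$. It therefore vanishes
at some $(f_1,f_2)\ne(0,0)$, and $C(N)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} is \eqref{eq:main1}, and with
Proposition~\ref{prop:lower} it yields \eqref{eq:main2}.
Propositions~\ref{prop:nine} and~\ref{prop:high} give \eqref{eq:main3} and
the first inequality in \eqref{eq:main4}. Since $N^2+8N-8>N^2$, we have
$\Lambda_2(N)<2N$. For $N\ge12$ we also have $2N<A_N$, because
$4(A_N-2N)=N(N-12)+4$. Finally,
$\Lambda_2(11)=33-\sqrt{201}<19<A_{11}$.
\end{proof}

\section{An exterior consequence and the other dimensions}

Formula \eqref{eq:W} is valid in every dimension. It shows that a function
violating the Hardy inequality with coefficient $A_N$ must be nonzero
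somewhere in an explicit ball.

\begin{corollary}\label{cor:exterior}
Let $N\ge3$. If $u$ has finite support contained in
$\{|n|^2\ge N(N^2-4)/16\}$, then $\cE_N[u]\ge A_N\cD_N[u]$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem:two-point} on all edges gives
$\cE_N[u]\ge\sum_nW_N(|n|^2)|u(n)|^2$. Since $N=4p+2$ and $A_N=4p^2$, for
$s>0$ the inequality $W_N(s)\ge A_N/s$ is equivalent to
\[
 s\Bigl(4\beta-\frac{N(N+2)}4\Bigr)\ge(N-2)\beta^2.
\]
For $\beta=N(N+2)/8$ this reads $s\ge N(N^2-4)/16$.
\end{proof}

For $N=4$ this choice of $\beta$ is the shift $3$ used in Section~3. For
$5\le N\le8$ more shells are left uncovered, and the present argument does
not give $C(N)=A_N$. That equality is not part of Theorem~\ref{thm:main}
and is due to Alpay \cite{AlpayLow}.

\begin{thebibliography}{99}

\bibitem{Alpay3}
N.~Alpay, preprint on the sharp Hardy inequality on $\Z^3$ (2026), as
described in the introductions of \cite{AlpayLow} and \cite{Lizama}.

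\bibitem{AlpayLow}
N.~Alpay, \emph{Sharp discrete Hardy constants in low dimensions},
arXiv:2610.05421.

\bibitem{FS}
R.~L.~Frank and R.~Seiringer, \emph{Non-linear ground state representations
and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008),
3407--3430.

\bibitem{Gupta}
S.~Gupta, \emph{Sharp asymptotics for higher-order Hardy constants on
lattices}, arXiv:2607.15181.

\bibitem{HuangYe}
X.~Huang and D.~Ye, \emph{Asymptotically sharp Hardy--Rellich inequalities
on lattices}, arXiv:2607.23057.

\bibitem{JiSheng}
C.~Ji and K.~Sheng, \emph{Hardy--Sobolev--Maz'ya inequalities on the
lattice graph $\Z^N$}, arXiv:2611.25706.

\bibitem{KL}
L.~Kapitanski and A.~Laptev, \emph{On continuous and discrete Hardy
inequalities}, J. Spectr. Theory \textbf{6} (2016), 837--858.

\bibitem{KellerLemm}
M.~Keller and M.~Lemm, \emph{Optimal Hardy weights on the Euclidean
lattice}, arXiv:2103.17019.

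\bibitem{KPP}
M.~Keller, Y.~Pinchover and F.~Pogorzelski, \emph{Optimal Hardy
inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys.
\textbf{358} (2018), 767--790.

\bibitem{Lizama}
C.~Lizama, \emph{Sharp discrete Hardy constants in dimensions three and
four and strict upper bounds from dimension nine}, arXiv:2608.30831.

\bibitem{LizamaDefect}
C.~Lizama, \emph{Dimensional transition and spectral instability in lattice
Hardy inequalities}, arXiv:2610.14950.

\bibitem{Varopoulos}
N.~Th.~Varopoulos, \emph{Hardy--Littlewood theory for semigroups},
J. Funct. Anal. \textbf{63} (1985), 240--260.

\end{thebibliography}

\end{document}
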